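# Representation categories of matrix quantum groups of type A at roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phùng Hô Hai proved that, in characteristic zero and for $q$ not a nontrivial root of unity, the representation category of the quantum group of a Hecke symmetry depends only on $q$ and the birank. We remove the restriction on $q$. At a root of unity of order $e\ge3$ we define a *multirank* in $\mathbb N^{e-1}$ and prove that it is a complete invariant. For $e\ne4,6$ it reduces to the birank, so Hai's theorem holds verbatim. We also prove Hai's theorem for $q=1$ in characteristic $p\ge5$, by showing that every cotriangular Hopf algebra in these characteristics has a super-Tannakian comodule category.

## 1. Introduction

Let $V\neq0$ be a finite-dimensional vector space over a field $\Bbbk$, and let $q\neq0,-1$. A *Hecke operator* is an operator $R$ on $V\otimes V$ with
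$$R_1R_2R_1=R_2R_1R_2,\qquad (R-q)(R+1)=0 .$$
As in [H], it is a *Hecke symmetry* if it is closed, that is, if its half dual $V^*\otimes V\to V\otimes V^*$ is invertible.

A Hecke symmetry defines a Hopf algebra $H_R$, generated by matrices $z,t$ with $Rz_1z_2=z_1z_2R$ and $zt=tz=1$. Its finite-dimensional comodules form a rigid braided category $\mathcal C_R$. We write $R\sim\bar R$ if there is a linear braided monoidal equivalence $\mathcal C_R\to\mathcal C_{\bar R}$ sending $V$ to $\bar V$.

The *standard* symmetry $R_q^{r|s}$ acts on a space with $r$ even and $s$ odd basis vectors $x_i$, of parities $\hat\imath$. It multiplies $x_i\otimes x_i$ by $q$ for even $x_i$ and by $-1$ for odd $x_i$. For $i<j$ it sends
$$x_i\otimes x_j\mapsto(-1)^{\hat\imath\hat\jmath}x_j\otimes x_i,\qquad x_j\otimes x_i\mapsto(-1)^{\hat\imath\hat\jmath}q\,x_i\otimes x_j+(q-1)x_j\otimes x_i .$$

We say that $R$ has *birank* $(r,s)$ if the Hilbert series of $T(V)/(\operatorname{im}(R+1))$ is
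$$\prod_{a=1}^r(1+\alpha_at)\Big/\prod_{b=1}^s(1-\beta_bt),\qquad \alpha_a,\beta_b>0. \tag{1}$$

Finally, $M_{R,\bar R}$ is the algebra generated by rectangular matrices $a,b$ with $Ra_1a_2=a_1a_2\bar R$, $ab=1$ and $ba=1$.

### Previous results

Hai [H, Theorem 4.3] assumes that $\operatorname{char}\Bbbk=0$ and that $q$ is $1$ or not a root of unity. He proves that two Hecke symmetries with parameter $q$ are equivalent if and only if they have the same birank. For quantum groups of type $SL_2$ and $GL_2$, equivalences valid for all $q$ are due to Bichon [Bi] and Mrozinski [Mr].

The strongest general results I know at roots of unity are Skryabin's [S1, S2]. They are conditional, and their equivalences concern the Faddeev–Reshetikhin–Takhtajan bialgebra. His *one-dimensional source condition* requires every indecomposable summand of every Hecke algebra module $V^{\otimes n}$ to be a summand of a module induced from a one-dimensional representation of a parabolic subalgebra.

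Under this condition he proves (1). Under the stronger trivial source condition, and for birank $(r,0)$, he proves that the comodule category of the bialgebra depends only on $q$ and $r$ [S2, Theorems 3.8 and 6.3]. He asks in [S1] whether closedness implies the one-dimensional source condition.

### New results

Let $\operatorname{char}\Bbbk=0$ and let $q$ have order $e\ge3$. The composition multiplicities of the modules $V^{\otimes n}$ are encoded by rational numbers $\chi_R(p_k)$, $e\nmid k$, defined in §2. We prove that there is a unique finite multiset of pairs $(j,\rho)$, with $1\le j\le e-1$ and $\rho>0$, such that
$$\chi_R(p_k)=\sum_{(j,\rho)}\rho^k\,\frac{\sin(\pi jk/e)}{\sin(\pi k/e)}\qquad(e\nmid k).$$
Let $n_j$ be the number of pairs with first entry $j$. We call $(n_1,\dots,n_{e-1})$ the *multirank* of $R$.

**Theorem A.** *Let $\operatorname{char}\Bbbk=0$ and let $q$ be a root of unity of order $e\ge3$. For Hecke symmetries $R,\bar R$ with parameter $q$, the following are equivalent:*

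1. *$R\sim\bar R$;*
2. *$M_{R,\bar R}\ne0$;*
3. *for every $n$, the same simple Hecke algebra modules occur as composition factors of $V^{\otimes n}$ and $\bar V^{\otimes n}$;*
4. *$R$ and $\bar R$ have the same multirank.*

Together with Hai's theorem, this covers every admissible $q$ in characteristic zero.

**Theorem B.** *Suppose in addition that $e\neq4,6$. Then every Hecke symmetry $R$ satisfies the one-dimensional source condition, has a birank $(r,s)$, and satisfies $R\sim R_q^{r|s}$. Two Hecke symmetries with parameter $q$ are equivalent if and only if they have the same birank.*

**Theorem C.** *Let $\operatorname{char}\Bbbk=p\ge5$.*

1. *If $\Bbbk$ is algebraically closed, the category of finite-dimensional comodules over any cotriangular Hopf algebra has an exact faithful symmetric monoidal functor to super vector spaces.*
2. *The conclusions of Theorem B hold for $q=1$.*

Theorems B and C answer Skryabin's question in these cases. For finite-dimensional Hopf algebras, Theorem C(1) can also be deduced from the recent paper [F].

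Two questions remain open here. For $e=4,6$ I do not determine which multiranks occur for closed $R$. In positive characteristic I treat only $q=1$ and $p\ge5$.

### Sources of ideas

The reduction to $M_{R,\bar R}\neq0$ is Hai's, following Bichon and Schauenburg. Total positivity was applied to Hecke symmetries by Hai and by Davydov in the semisimple case. The use of a nilpotent radical to control tensor ideals comes from Coulembier, Etingof and Ostrik [CEO2], who apply it to tilting modules and prove an analogue of the degree bound (2) below. For symmetric groups, a version of Lemma 3.1 is in [CEO1, §4]. Proposition 5.3 uses the Kerov–Vershik ring theorem, whose short proof is included. The orders $4$ and $6$ are also exceptional for unitary $R$-matrices; see [RW, L].

## 2. Hecke algebras

We work in one of two settings:

* **(0)** $\operatorname{char}\Bbbk=0$ and $q$ has order $e\ge3$;
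* **(p)** $\operatorname{char}\Bbbk=p\ge5$, $q=1$ and $e=p$.

Statements apply to both unless specified otherwise.

Let $\mathcal H_n$ be the Hecke algebra, with $(T_i-q)(T_i+1)=0$. It acts on $V^{\otimes n}$ by $T_i\mapsto R_i$, and $I_n(R)$ denotes the annihilator. Put
$$A_n=\sum_{w\in S_n}(-q)^{-\ell(w)}T_w.$$
We use the following standard facts [Ma, JK, LLT], with the Dipper–James labelling of Specht modules $S^\lambda$.

**(H1)** $\mathcal H_n$ is a split symmetric algebra. Its simple modules $D^\mu$ are indexed by $e$-regular partitions and are self-dual for the anti-involution $*$ fixing the $T_i$. The numbers $d_{\lambda\mu}=[S^\lambda:D^\mu]$ satisfy $d_{\mu\mu}=1$ and vanish unless $\lambda\trianglelefteq\mu$. In setting (0) they depend only on $e$.

**(H2)** Identify the class of the projective cover of $D^\mu$ with the symmetric function $P_\mu=\sum_\lambda d_{\lambda\mu}s_\lambda$. The $P_\mu$ form a basis of
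$$K=\mathbb C[p_k: e\nmid k],$$
where the $p_k$ are the power sums. If $\mu$ is an $e$-core, then $P_\mu=s_\mu$. The product and coproduct of $K$ correspond to induction and restriction, so they have nonnegative coefficients in this basis. The same holds for the operators $f_i$ which add to a partition a node of content $i$ modulo $e$.

**(H3)** Murphy's basis, in its sign version, makes $\mathcal H_n$ a cellular algebra with cell modules $S^\lambda$. The basis elements whose shapes have more than $N$ rows span an ideal contained in the ideal generated by $A_{N+1}$. The quotient $\mathcal H_n^{(N)}$ has simple modules $D^\mu$ with $\ell(\mu)\le N$.

A *positive character* is an algebra homomorphism $\chi:K\to\mathbb C$ with all $\chi(P_\mu)\ge0$. Its *support* is $\{\mu:\chi(P_\mu)>0\}$. It is *bounded* if the partitions in its support have boundedly many rows.

For a Hecke operator $R$ and a projective $\mathcal H_n$-module $P$, put
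$$\chi_R([P])=\dim\operatorname{Hom}_{\mathcal H_n}(P,V^{\otimes n}).$$
By Frobenius reciprocity this is a positive character. We have $\chi_R(P_\mu)=[V^{\otimes n}:D^\mu]$, and hence $\chi_R(p_k)\in\mathbb Q$.

## 3. Composition factors determine annihilators

In this section $R$ is any Hecke operator.

**Lemma 3.1.** *There is an $N$ with $A_{N+1}\in I_{N+1}(R)$. Consequently $\chi_R$ is bounded.*

*Proof.* The second assertion follows from the first and (H3). Suppose that every $A_n$ acts nontrivially.

Let $\mathcal Y$ be the set of partitions $\lambda$ such that $s_\lambda$ occurs in the class of a projective direct summand of $V^{\otimes|\lambda|}$. Restriction shows that $\mathcal Y$ is closed under removing nodes. Also
$$\dim S^\lambda\le(\dim V)^{|\lambda|}\qquad(\lambda\in\mathcal Y).$$

The line $\Bbbk A_n$ is the socle of an indecomposable projective left ideal $P\subset\mathcal H_n$, the projective cover of the sign module. If $A_nv\ne0$, the map $P\to V^{\otimes n}$, $h\mapsto hv$, is injective. It splits because $P$ is injective. Thus $\mathcal Y$ contains every one-column partition.

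*Claim.* If $\mathcal Y$ contains all partitions with at most $N$ columns, it contains all partitions with at most $(e-1)N$ rows.

There are partitions $\kappa$ with exactly $N$ rows, with $\kappa_N$ arbitrarily large, for which $S^\kappa$ is simple. This follows from Carter's criterion [Ma, Chapter 5]. In setting (0) it suffices that the hook lengths in each column be congruent modulo $e$, so take $\kappa_i-\kappa_{i+1}=e-1$. In setting (p) it suffices that they have equal $p$-adic valuations, so take $\kappa_i-\kappa_{i+1}+1$ to be a power of $p$ exceeding all hook lengths below row $i$.

Put $\lambda=\kappa'$. Then $S^\lambda$ is simple and $\lambda\in\mathcal Y$. James's regularization theorem [J] gives $S^\lambda=D^\mu$, where $\mu$ is obtained by moving the nodes of $\lambda$ as high as possible in their ladders $\{(a,b):a+(e-1)b=\text{const}\}$. So the projective cover of $D^\mu$ is a summand of $V^{\otimes|\mu|}$, and $\mu\in\mathcal Y$.

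Fix $b$. The position $((e-1)N,b)$ is the $N$-th highest in its ladder. For large $\kappa_N$, that ladder meets each of the $N$ columns of $\lambda$, so this position belongs to $\mu$. This proves the claim.

Replacing $R$ by $q-1-R$ transposes $\mathcal Y$, so the claim also holds with rows and columns interchanged. Since $e-1\ge2$, it follows that $\mathcal Y$ contains all partitions. The dimension bound then contradicts $\sum_{\lambda\vdash n}(\dim S^\lambda)^2=n!$ for large $n$. ∎

**Lemma 3.2.** *In setting (0), $(\operatorname{rad}\mathcal H_n^{(N)})^{N(N-1)+1}=0$ for all $n$.*

*Proof.* By [HM], $\mathcal H_n$ is a graded cellular algebra with the same cell ideals as in (H3). By [BK], its graded decomposition numbers are the coefficients
$$d_{\lambda\mu}(v)\in\delta_{\lambda\mu}+v\mathbb N[v]$$
of the bar-invariant canonical basis vectors $\sum_\lambda d_{\lambda\mu}(v)|\lambda\rangle$ of Fock space. (The conventions of these papers differ from ours by $T_i\mapsto q-1-T_i$ and transposition of labels.) We first show that
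$$\deg d_{\nu\mu}(v)\le\tbinom N2\qquad\text{if }\ell(\nu)\le N. \tag{2}$$

We use the following description of the bar involution [LT]. Write $|\lambda\rangle=u_{i_1}\wedge u_{i_2}\wedge\cdots$ with $i_a=\lambda_a-a+1$. Then $u_a\wedge u_a=0$, and for $a<b$,
$$u_a\wedge u_b\in-v^{-\eta(a,b)}u_b\wedge u_a+\sum_{a<a'<b'<b}\mathbb Z[v^{-1}]\,u_{b'}\wedge u_{a'} .$$
Here $\eta(a,b)$ is $0$ if $a\equiv b\pmod e$ and $1$ otherwise. For large $k$,
$$\overline{|\lambda\rangle}=\prod_{a<b\le k}\bigl(-v^{\eta(i_a,i_b)}\bigr)\;u_{i_k}\wedge\cdots\wedge u_{i_1}\wedge u_{i_{k+1}}\wedge\cdots. \tag{3}$$
The coefficient $a_{\nu\lambda}(v)$ of $|\nu\rangle$ in (3) vanishes unless $\nu\trianglelefteq\lambda$.

Let $\ell(\nu)\le N$ and $\nu\trianglelefteq\lambda$, so that $\ell(\lambda)\le N$. If $k>N$, the index $i_k=1-k$ occurs in $|\nu\rangle$. Move $u_{i_k}$ to the $k$-th place in (3). Every correction term loses this index and cannot regain it. The leading term is the right side of (3) with $k-1$ in place of $k$. Hence $a_{\nu\lambda}$ can be computed with $k=N$.

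All straightening coefficients lie in $\mathbb Z[v^{-1}]$, so $\deg a_{\nu\lambda}\le\binom N2$. Bar invariance gives $d_{\nu\mu}(v)=\sum_\lambda a_{\nu\lambda}(v)d_{\lambda\mu}(v^{-1})$, and (2) follows.

The graded Cartan matrix of the graded cellular algebra $\mathcal H_n^{(N)}$ has entries
$$\sum_{\ell(\lambda)\le N}d_{\lambda\mu}(v)d_{\lambda\nu}(v).$$
Its basic algebra is therefore concentrated in degrees $0,\dots,N(N-1)$, and its degree zero part is a product of copies of $\Bbbk$. Loewy length is Morita invariant, so the lemma follows. ∎

An *ideal sequence* is a sequence of two-sided ideals $J_n\subset\mathcal H_n$ with $1_a\otimes J_n\otimes1_b\subset J_{a+n+b}$ for all $a,n,b$.

**Proposition 3.3.** *In setting (0), let $(J_n)$ be an ideal sequence. If $J_n$ kills every composition factor of $V^{\otimes n}$ for every $n$, then $J_n\subset I_n(R)$ for every $n$.*

*In particular, $I_n(R)^*=I_n(R)$. If $\chi_R$ and $\chi_{\bar R}$ have the same support, then $I_n(R)=I_n(\bar R)$.*

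*Proof.* Take $N$ from Lemma 3.1 and put $m=N(N-1)+1$. For $h\in J_n$, the element $h^{\otimes m}$ is a product of $m$ elements of $J_{nm}$. Each of them maps into the radical of $\mathcal H_{nm}/I_{nm}(R)$, which is a quotient of $\mathcal H_{nm}^{(N)}$. By Lemma 3.2, $h^{\otimes m}$ acts as zero on $(V^{\otimes n})^{\otimes m}$. Hence $h$ acts as zero on $V^{\otimes n}$.

Apply this to $I_n(R)^*$, using self-duality of the simple modules, and to $I_n(\bar R)$. The reverse inclusions follow by symmetry. ∎

## 4. Bounded positive characters

Put $\zeta=\exp(2\pi i/e)$. An *orbit* is a coset of $\langle\zeta\rangle$ in $\mathbb C^\times$. A *configuration* is a finite multiset $x$ in $\mathbb C^\times$ containing no entire orbit. Write $m(u)$ for the multiplicity of $u$ in $x$.

The *layers* of $x$ are the nonempty sets
$$\Gamma=\{u\in O:m(u)\ge h\},$$
indexed by orbits $O$ and integers $h\ge1$. Their multiset union is $x$. Let $z_\Gamma$ be the common $e$-th power of the elements of $\Gamma$. The *type* of $x$ is $\mathbf n=(n_1,\dots,n_{e-1})$, where $n_j$ is the number of layers of size $j$.

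**Lemma 4.1.** *Every bounded positive character $\chi$ is evaluation at a unique configuration.*

*Proof.* Let $N$ bound the lengths in the support. By unitriangularity, the kernel of specialization of $K$ to $N$ variables is spanned by the $P_\mu$ with $\ell(\mu)>N$. So $\chi$ kills this kernel.

The series
$$g(t)=\sum_ng_nt^n=\exp\sum_{k\geq1}(\zeta^k-1)p_kt^k/k$$
has coefficients in $K$. In $N$ variables it equals $\prod_a(1-x_at)/(1-\zeta x_at)$. Hence all minors of size $N+1$ of the Hankel matrix $(g_{a+b+1})_{a,b\ge0}$ are killed by $\chi$. By Kronecker's criterion, $\chi(g(t))$ is rational, say $\prod_u(1-ut)^{-c(u)}$ with $c(u)\in\mathbb Z$.

Taking logarithms shows that $\sum_uc(u)u^k$ equals $(\zeta^k-1)\chi(p_k)$ if $e\nmid k$, and $0$ if $e\mid k$. Thus $c$ sums to zero on each orbit. There is therefore a unique function $m\geq0$, with minimum zero on every orbit, such that $c(u)=m(\zeta^{-1}u)-m(u)$. It satisfies $\chi(p_k)=\sum_um(u)u^k$ for $e\nmid k$. Any configuration representing $\chi$ gives the same $c$, which proves uniqueness. ∎

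We call the type of this configuration the type of $\chi$.

**Lemma 4.2.** *In the configuration of a bounded positive character, suppose that $u,u'$ lie in one orbit and $m(u)>m(u')$. Then $\operatorname{Re}u>\operatorname{Re}u'$.*

*Proof.* Write $x=(x_1,\dots,x_N)$ and $u'=\omega u$. Put $d=\chi(p_1)\ge0$ and $f_\omega=\sum_{i\bmod e}\omega^if_i$. Since $\sum_i f_i$ is multiplication by $p_1$, (H2) gives
$$|\chi(f_\omega p_1^n)|\le\sum_i\chi(f_ip_1^n)=d^{n+1}. \tag{4}$$

The bialternant formula for Schur functions shows that, for symmetric $g$ in $N$ variables,
$$\omega^{N-1}f_\omega g=\sum_a x_a\prod_{b\ne a}\frac{\omega x_a-x_b}{x_a-x_b}\;g(x_1,\dots,\omega x_a,\dots,x_N).$$
Put $G(y)=\prod_b(\omega y-x_b)/(y-x_b)$. Taking residues inside a large circle gives
$$(\omega-1)\omega^{N-1}(f_\omega p_1^n)(x)=\frac1{2\pi i}\oint G(y)\bigl(d+(\omega-1)y\bigr)^n\,dy .$$
This holds for distinct $x_a$, and hence for all $x$ by continuity.

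Up to a constant factor, these integrals are the Laurent coefficients of $G$ at infinity in the coordinate $d+(\omega-1)y$. By (4), every pole of $G$ satisfies $|d+(\omega-1)y|\le d$. Since $m(u)>m(\omega u)$, the point $u$ is a pole. Thus $|d+u'-u|\le d$ with $u'\ne u$, which forces $\operatorname{Re}(u'-u)<0$. ∎

Now let $x$ be any configuration, with $N$ elements. For $1\le l\le e$, let $Z_l$ be the multiset of the $z_\Gamma$ with $|\Gamma|\ge l$. Put $c_l=|Z_l|$. Then $\sum_l c_l=N$, $c_e=0$ and $n_l=c_l-c_{l+1}$.

Represent a partition $\lambda$ by beads at the integers $\lambda_a+N-a$, $a\ge1$. Call the residue class of $-l$ modulo $e$ *runner $l$*. Let $\sigma$ be the $e$-core whose largest bead on runner $l$ is $ec_l-l$. It has $c_l$ nonnegative beads on that runner.

A partition with core $\sigma$ has the form $\lambda=\sigma[\alpha^1,\dots,\alpha^e]$, where the $k$-th largest bead on runner $l$ has been increased by $e\alpha^l_k$. Let $\operatorname{sgn}(\lambda)$ be $-1$ raised to the number of beads jumped when $\lambda$ is obtained from $\sigma$ by moves of length $e$.

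**Lemma 4.3.** *We have $s_\sigma(x)\ne0$ and*
$$s_\lambda(x)=\operatorname{sgn}(\lambda)\,s_\sigma(x)\prod_{l=1}^es_{\alpha^l}(Z_l). \tag{5}$$
*Moreover, the set of $e$-cores $\kappa$ with $s_\kappa(x)\ne0$ determines the type of $x$.*

*Proof.* Let $U=\mathbb C[y]/\prod_a(y-x_a)$, a module over $\mathbb C[Z]$ with $Z=y^e$. If $\ell(\lambda)\le N$, the bialternant formula and continuity give, in $\bigwedge^NU$,
$$y^{\lambda_1+N-1}\wedge\cdots\wedge y^{\lambda_N}=s_\lambda(x)\,y^{N-1}\wedge\cdots\wedge1. \tag{6}$$
Let $U_l$ be the submodule generated by $y^{e-1},\dots,y^{e-l}$, and put $\phi_l=\prod_{z\in Z_l}(Z-z)$.

Suppose that $\sum_{i\le l}y^{e-i}g_i(y^e)=0$ in $U$, and that $z$ occurs $h\geq1$ times in $Z_l$. Then $l$ distinct $e$-th roots of $z$ have multiplicity at least $h$ in $x$. Let $y_1(Z),\dots,y_l(Z)$ be the corresponding local branches of $Z^{1/e}$. Each sum $\sum_iy_a(Z)^{e-i}g_i(Z)$ vanishes to order at least $h$ at $z$. The Vandermonde matrix $(y_a^{e-i})$ is invertible, so each $g_i$ does too. Hence $\phi_l$ divides $g_l$.

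Thus the cyclic module $U_l/U_{l-1}$ surjects onto $\mathbb C[Z]/(\phi_l)$. Since $\sum_l c_l=\dim U$, all these surjections are isomorphisms. So the monomials given by the nonnegative beads of $\sigma$ form a basis of $U$, and $s_\sigma(x)\ne0$ by (6).

If $\ell(\alpha^l)>c_l$ for some $l$, then $\ell(\lambda)>N$ and both sides of (5) vanish. Otherwise, order the monomials of $\lambda$ and of $\sigma$ by runners. The transition matrix is block triangular. By (6) for $\mathbb C[Z]/(\phi_l)$, its diagonal blocks have determinants $s_{\alpha^l}(Z_l)$. Reordering the monomials gives the sign in (5).

For the last assertion, $\sigma$ has exactly $N$ rows because $0$ is not one of its beads. So the given set of cores determines $N$. Suppose that a second configuration, with data $\tilde\sigma$ and $\tilde c_l$, gives the same set. Then $s_{\tilde\sigma}(x)\ne0$, so the monomials of $\tilde\sigma$ are independent in $U$. Therefore
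$$\tilde c_1+\dots+\tilde c_l\le\dim U_l=c_1+\dots+c_l.$$
By symmetry, equality holds for all $l$. ∎

For $1\le j\le e-1$ and $\rho>0$, define the *string*
$$\rho\Sigma_j=\{\rho\exp(\pi i(j+1-2a)/e):1\le a\le j\}.$$
It consists of the $j$ solutions of $u^e=(-1)^{j-1}\rho^e$ with largest real part. Strings in the same orbit are nested. Hence a finite union of strings is a configuration whose layers are those strings.

**Theorem 4.4.** *In setting (0), the bounded positive characters are exactly the evaluations at finite unions of strings. Two of them have the same support if and only if they have the same type.*

*Proof.* **Strings give positive characters.** The specialization of $P_\mu$ to $j$ variables is the character of a direct summand of a tensor power of the natural module for quantum $GL_j$, with Hecke parameter $\zeta$. Such a summand is a tilting module, and $P_\mu(\Sigma_j)$ is its quantum dimension.

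For $j<e$, an indecomposable tilting module of highest weight $\lambda$ has quantum dimension zero unless $\lambda_1-\lambda_j\le e-j$. In that case its quantum dimension is
$$\prod_{a<b}\frac{\sin(\pi(\lambda_a-\lambda_b+b-a)/e)}{\sin(\pi(b-a)/e)}>0;$$
see [AP]. Thus $P_\mu(\Sigma_j)\ge0$.

By positivity of the coproduct, $P_\mu(\bigcup_a\rho_a\Sigma_{j_a})$ is a polynomial in the $\rho_a$ with nonnegative coefficients. So unions of strings give bounded positive characters, whose supports depend only on the type. Conversely, the support determines the type by Lemma 4.3.

**Every bounded positive character comes from strings.** Let $x$ be its configuration. Fix $j$ and a partition $\mu\vdash w$. Enlarge $x$ to $\tilde x$ by adding $2w$ strings of every length, with distinct radii different from all the $|x_a|$. Evaluation at $\tilde x$ is positive, again by the coproduct. Use the notation $\sigma,Z_l,c_l$ for $\tilde x$.

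Since $c_l-c_{l+1}\ge2w$, the block with core $\sigma$ and weight $w$ is a Rouquier block. By the formula of Leclerc–Miyachi [LM, §§5, 6, 8] and Chuang–Tan [CT], it has a projective module with class
$$P=\sum_{\alpha,\beta}c^\mu_{\alpha\beta}\,s_{\lambda(\alpha,\beta)}.$$
Here $c^\mu_{\alpha\beta}$ is the Littlewood–Richardson coefficient, and $\lambda(\alpha,\beta)$ has $\alpha$ on runner $j$, the transpose $\beta'$ on runner $j+1$, and the empty partition on the other runners.

In this block, a move on runner $l$ jumps exactly $l-1$ beads, one on each of the runners $1,\dots,l-1$. Hence (5) gives
$$P(\tilde x)=s_\sigma(\tilde x)(-1)^{(j-1)w}\sum_{\alpha,\beta}(-1)^{|\beta|}c^\mu_{\alpha\beta}s_\alpha(Z_j)s_{\beta'}(Z_{j+1})=s_\sigma(\tilde x)\,s_\mu(Y_j(\tilde x)),$$
where $Y_j$ denotes the multiset of numbers $(-1)^{j-1}z_\Gamma$ with $|\Gamma|=j$. The last equality is the expansion of $s_\mu$ on the difference of alphabets $Z_j-Z_{j+1}$.

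Now $s_\sigma(\tilde x)=P_\sigma(\tilde x)>0$, so $s_\mu(Y_j(\tilde x))\ge0$. Letting the added radii tend to zero gives $s_\mu(Y_j(x))\ge0$ for every $\mu$.

By the Aissen–Schoenberg–Whitney theorem [ASW], a finite multiset of complex numbers on which all Schur functions are nonnegative consists of nonnegative reals. Thus every layer of size $j$ has $z_\Gamma=(-1)^{j-1}\rho^e$ with $\rho>0$. By Lemma 4.2 it consists of the $j$ points of its orbit with largest real part, so it is $\rho\Sigma_j$. ∎

Since $p_k(\Sigma_j)=\sin(\pi jk/e)/\sin(\pi k/e)$, the multirank of $R$ is well defined and equals the type of $\chi_R$. This also proves (3)⇔(4) in Theorem A.

Write $\mathcal S_{\mathbf n}$ for the support of the characters of type $\mathbf n$. By Lemma 4.3, the largest length of a partition in $\mathcal S_{\mathbf n}$ is $\sum_jjn_j$. In particular, only finitely many types $\mathbf n'$ satisfy $\mathcal S_{\mathbf n'}\subset\mathcal S_{\mathbf n}$.

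## 5. Proof of Theorem A

The first two lemmas hold over any field.

**Lemma 5.1.** *If $M=M_{R,\bar R}\ne0$, then $R\sim\bar R$. Moreover, $V^{\otimes n}$ is a direct summand of a finite direct sum of copies of the $\mathcal H_n$-module $\bar V^{\otimes n}$.*

*Proof.* By [H, Lemma 4.1], whose proof does not use the Hecke equation, $M$ is an $H_R$–$H_{\bar R}$ bi-Galois extension of $\Bbbk$. By [Sch], cotensoring with $M$ is a monoidal equivalence.

If $\sum_jx_j\otimes m^j\in V\,\Box\,M$, then each $\sum_jb^\lambda_jm^j$ is $H_R$-coinvariant, hence a scalar. So the vectors $\sum_jx_j\otimes a^j_\lambda$ span $V\,\Box\,M$. They are independent because $ba=1$. Thus $V\,\Box\,M\cong\bar V$, and the defining relation of $M$ carries $R$ to $\bar R$.

Every object of $\mathcal C_R$ is a subquotient of a sum of tensor words in $V$ and $V^*$. Hence $R$ determines the braiding, and the equivalence is braided.

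Finally, the invertible matrix $a_1\cdots a_n$ gives an $\mathcal H_n$-isomorphism $\bar V^{\otimes n}\otimes M\cong V^{\otimes n}\otimes M$. The last assertion follows because $V^{\otimes n}$ is finite-dimensional. ∎

**Lemma 5.2.** *Let $\mathcal A$ be a linear rigid monoidal category, $X$ an object, and $c\in\operatorname{End}(X\otimes X)$. Let $F,\bar F:\mathcal A\to\mathrm{Vec}$ be linear monoidal functors sending $(X,c)$ to $(V,R)$ and $(\bar V,\bar R)$. Suppose that the coend*
$$\mathcal O=\int^Y F(Y)^*\otimes\bar F(Y)$$
*is nonzero. Equivalently, suppose there is a nonzero natural transformation $\bar F\to F$, not necessarily monoidal. Then $M_{R,\bar R}\ne0$.*

*Proof.* The dual space of $\mathcal O$ is $\operatorname{Nat}(\bar F,F)$. The tensor product makes $\mathcal O$ a unital algebra. Let $a$ and $b$ be its matrices of coefficients for $X$ and $X^*$. The coend relations for $c$, evaluation and coevaluation are the defining relations of $M_{R,\bar R}$. So $M_{R,\bar R}$ has a unital homomorphism to the nonzero algebra $\mathcal O$. ∎

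In Theorem A, (2)⇒(1) is Lemma 5.1. An equivalence as in (1) preserves the annihilators $I_n$, so (1)⇒(3).

It remains to prove (3)⇒(2). Both conditions are invariant under field extension, so assume that $\Bbbk$ is algebraically closed. By Proposition 3.3, $I_n(R)=I_n(\bar R)$ for all $n$.

### The skein category

Put $z=q^{1/2}-q^{-1/2}$. We use the oriented skein category $\mathcal{OS}(z,\theta)$ of Turaev, as described in [Br, §1]. It is a ribbon category whose objects are words in $\uparrow,\downarrow$. Its morphisms are linear combinations of framed oriented tangles, subject to three relations: the crossing $S$ satisfies $S-S^{-1}=z$, a positive curl equals $\theta$, and a circle equals $(\theta-\theta^{-1})/z$.

Its morphism spaces have bases indexed by matchings, and $\operatorname{End}(\uparrow^n)=\mathcal H_n$ with $T_i=q^{1/2}S_i$. By bending and braiding strands, a tensor ideal is determined by its components in the algebras $\mathcal H_n$. These components form an ideal sequence.

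By [Br, Theorem 1.1], a monoidal functor out of $\mathcal{OS}(z,\theta)$ is given by a Yang–Baxter operator $S$ with $S^2=zS+1$, on an object with duality maps $C,D$, subject to two conditions. The half dual of $S$ must have an inverse $\tau$, and
$$1-zD\tau C=\theta^{-2}.$$

Take $S=q^{-1/2}R$. The half duals of $S$ and $S^{-1}$ are invertible because $\mathcal C_R$ is rigid and braided. They are $\tau^{-1}$ and $\tau^{-1}-zCD$. Invertibility of the second gives $1-zD\tau C\ne0$. Thus $R$ defines a functor $F:\mathcal{OS}(z,\theta)\to\mathrm{Vec}$, for either solution $\theta$ of the displayed equation.

Let $N$ be maximal with $A_N\notin I_N(R)$. We have
$$A_{N+1}=A_N(1-q^{-1}T_N+q^{-2}T_NT_{N-1}-\cdots).$$
Closing the last strand gives $z^{-1}(\theta q^{-N}-\theta^{-1})A_N$. Hence $\theta^2=q^N$.

The integer $N$ is the same for $\bar R$. So $R$ and $\bar R$ define functors $F,\bar F$ on the same category $\mathcal A=\mathcal{OS}(z,\theta)$, and they have the same kernel $\mathcal I$.

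**Proposition 5.3.** *There is a smallest tensor ideal of $\mathcal A$ strictly containing $\mathcal I$.*

*Proof.* Let $\mathbf n$ be the multirank of $R$. For each of the finitely many $\mathbf n'$ with $\mathcal S_{\mathbf n'}\subsetneq\mathcal S_{\mathbf n}$, choose $\mu\in\mathcal S_{\mathbf n}\setminus\mathcal S_{\mathbf n'}$. Let $Q$ be the product of the chosen $P_\mu$. Write $Q=[\mathcal H_a\epsilon]$, where $\epsilon$ is the tensor product of corresponding primitive idempotents.

Then $\chi_R(Q)>0$, so $\epsilon\notin\mathcal I$. By Theorem 4.4, every positive character with support strictly contained in $\mathcal S_{\mathbf n}$ kills $Q$. We show that every tensor ideal $\mathcal J\supsetneq\mathcal I$ contains $\epsilon$. The intersection of all such ideals is then the required one.

Let $J_n=\mathcal J\cap\mathcal H_n$ and $\mathcal S=\{\mu:J_{|\mu|}D^\mu=0\}$. By Proposition 3.3, $\mathcal S\subsetneq\mathcal S_{\mathbf n}$.

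Suppose that $\epsilon\notin\mathcal J$. In a rigid braided linear category, $X\otimes X=0$ implies $X=0$, since $X$ is a retract of $X\otimes X^*\otimes X$. Applying this in the idempotent completion of $\mathcal A/\mathcal J$ shows that no tensor power of $\epsilon$ lies in $\mathcal J$.

For each $m$, we can therefore choose a simple $\mathcal H_{2ma}/J_{2ma}$-module $E$ with $\epsilon^{\otimes2m}E\ne0$. It is a composition factor of $V^{\otimes2ma}$, so $\dim E\le d^{2ma}$, where $d=\dim V$. Put $E_i=(\epsilon^{\otimes i}\otimes1)E$. Since $E_m\ne0$, some $i<m$ satisfies
$$\dim E_{i+1}\ge d^{-2a}\dim E_i.$$
For $n\le ma$, let $\mathcal H_n$ act on $E_i$ through the strands $ia+1,\dots,ia+n$, and set
$$\psi_m([P])=\dim\operatorname{Hom}_{\mathcal H_n}(P,E_i)/\dim E_i .$$

Let $\Omega$ be the set of linear functionals $\psi$ on $K$ such that
$$\psi(1)=1,\qquad\psi(p_1g)=\psi(g),\qquad\psi(P_\mu)\ge0,\qquad\psi(P_\mu)=0\ \text{ for }\mu\notin\mathcal S.$$
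Since $p_1^n=\sum_{\mu\vdash n}(\dim D^\mu)P_\mu$, these conditions give $\psi(P_\mu)\le1$. So $\Omega$ is compact and convex.

Each $\psi_m$ satisfies the same conditions in degrees at most $ma$, and $\psi_m(Q)\ge d^{-2a}$. A subsequence converges pointwise to an element of $\Omega$ that is positive on $Q$. By the Krein–Milman theorem, some extreme point $\psi$ of $\Omega$ has $\psi(Q)>0$.

For $\mu\vdash n$, write
$$\psi=\psi(P_\mu\,\cdot)+\psi\bigl((p_1^n-P_\mu)\,\cdot\bigr).$$
By (H2), both summands are nonnegative multiples of elements of $\Omega$. Extremality gives $\psi(P_\mu g)=\psi(P_\mu)\psi(g)$. Thus $\psi$ is a positive character with support in $\mathcal S$. It must kill $Q$, a contradiction. ∎

### A nonzero natural transformation

Put $\mathcal B=\mathcal A/\mathcal I$. A $\mathcal B$-module will mean a linear functor to finite-dimensional vector spaces.

Tensor ideals of $\mathcal B$ correspond bijectively, preserving inclusions, to submodules of $\mathcal B(\mathbf 1,-)$ [Co, Theorem 3.1.1]. By Proposition 5.3, $\mathcal B(\mathbf 1,-)$ has a simple submodule $L$.

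Turning tangles over about the horizontal axis and reversing their orientations defines a linear anti-involution $*$ of $\mathcal A$. It fixes objects and extends the anti-involution of $\mathcal H_n$. By Proposition 3.3 it preserves $\mathcal I$. Hence $\mathcal B$-modules have an exact duality
$$G^\vee(Y)=G(Y)^*,\qquad G^\vee(f)=G(f^*)^{\mathsf T}.$$

We claim that $L^\vee\cong L$. Choose a word $Y$ of minimal length with $L(Y)\ne0$. Using the braiding, assume $Y=\uparrow^a\downarrow^b$. By the basis theorem, $\operatorname{End}(Y)$ is spanned by $\mathcal H_a\otimes\mathcal H_b$ and morphisms factoring through shorter words. The latter act as zero on both $L(Y)$ and $L^\vee(Y)$.

So $L(Y)$ is a simple $\mathcal H_a\otimes\mathcal H_b$-module, and it is self-dual by (H1). A simple $\mathcal B$-module is determined by any nonzero value $L(Y)$, regarded as an $\operatorname{End}(Y)$-module. This proves the claim.

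Both $F$ and $\bar F^\vee$ are faithful functors on $\mathcal B$ with value $\Bbbk$ at $\mathbf 1$. Thus $\mathcal B(\mathbf 1,-)$, and hence $L$, embeds in each of them. Dualizing the second embedding gives
$$\bar F\twoheadrightarrow L^\vee\cong L\hookrightarrow F .$$
The composite is nonzero, so $M_{R,\bar R}\ne0$ by Lemma 5.2. This proves Theorem A. ∎

## 6. Proof of Theorem B

**Lemma 6.1.** *In either setting, suppose $e\neq4,6$, and let $R$ be a Hecke operator. Every layer of the configuration of $\chi_R$ has size $1$ or $e-1$.*

*Proof.* For $e=3$ there is nothing to prove. Otherwise there is an integer $b$ prime to $e$ with $2\le b\le e-2$.

By Lemma 4.2, every layer $\Gamma$ consists of consecutive points of its orbit, so $|\Gamma\setminus\zeta\Gamma|=1$. The numbers $\chi_R(p_k)$ are rational. By uniqueness in Lemma 4.1, every automorphism of $\mathbb C$ therefore permutes the layers.

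Applying an automorphism with $\zeta\mapsto\zeta^b$ gives $|\Gamma\setminus\zeta^b\Gamma|=1$ for every layer. For $j$ consecutive points this cardinality is $\min(j,e-j,b,e-b)$. Hence $j=1$ or $j=e-1$. ∎

We need two facts, valid in both settings. Note that $p_k(\Sigma_1)=1$ and $p_k(\Sigma_{e-1})=(-1)^{k-1}$ for $e\nmid k$.

**(a)** For $R_q^{r|s}$, each weight space of $V^{\otimes n}$ is induced from a one-dimensional representation of a parabolic subalgebra. The corresponding symmetric functions are $h_{a_1}\cdots h_{a_r}e_{b_1}\cdots e_{b_s}$, with $\sum a_i+\sum b_j=n$. So $R_q^{r|s}$ satisfies the one-dimensional source condition. Its character sends $p_k$ to $r+(-1)^{k-1}s$, and hence has type $(r,0,\dots,0,s)$.

**(b)** Suppose that $R$ satisfies the one-dimensional source condition. By [S2, Theorems 3.8 and 4.5], it has a Hilbert series of the form (1), and
$$[V^{\otimes n}]=\sum_{\lambda\vdash n}s_\lambda(\alpha/\beta)\,[S^\lambda].$$
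Here $s_\lambda(\alpha/\beta)$ is the specialization $p_k\mapsto\sum_a\alpha_a^k+(-1)^{k-1}\sum_b\beta_b^k$. Thus, if $R$ has birank $(r,s)$, then $\chi_R$ has type $(r,0,\dots,0,s)$.

Now let $R$ be as in Theorem B. By Lemma 6.1 its multirank is $(r,0,\dots,0,s)$ for some $r,s$. By (a) and Theorem A, $M_{R,R_q^{r|s}}\ne0$. Lemma 5.1 gives $R\sim R_q^{r|s}$ and the one-dimensional source condition for $R$. By (b), its birank is $(r,s)$. The last assertion now follows from Theorem A. ∎

## 7. Proof of Theorem C

Let $\Bbbk$ be algebraically closed of characteristic $p\ge5$, and let $\mathcal C$ be the category of finite-dimensional comodules over a cotriangular Hopf algebra. It has moderate growth.

We use Ostrik's Frobenius functor [O]:
$$\mathrm{Fr}(X)=\bigoplus_{i=1}^{p-1}\mathrm{Fr}_i(X)\boxtimes L_i\in\mathcal C\boxtimes\mathrm{Ver}_p.$$
Here the $L_i$ are the simple objects of the Verlinde category, and $\mathrm{Fr}_i(X)$ is the multiplicity object of the Jordan block of size $i$ for the cyclic group $C_p$ acting on $X^{\otimes p}$. The functor is additive and commutes with exact symmetric tensor functors.

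By [CEO1, Theorem 1.1], a symmetric tensor category of moderate growth on which $\mathrm{Fr}$ is exact has an exact faithful symmetric tensor functor to $\mathrm{Ver}_p$. We verify this hypothesis.

**Step 1: an additive function.** The symmetry of a nonzero object $X$ is a Hecke operator with $q=1$. Let $x(X)$ be the configuration of its character $\chi_X$, and put $x(0)=\varnothing$. By Lemma 6.1 the layers have size $1$ or $p-1$. Define
$$\varphi(X)=\sum_{|\Gamma|=1}z_\Gamma-\sum_{|\Gamma|=p-1}z_\Gamma .$$

Let $0\to X\to Y\to Z\to0$ be exact. For $p\nmid k$, the number $\chi_Y(p_k)$ is the Brauer character of a $k$-cycle on $Y^{\otimes k}$. Pass to the associated graded module for the filtration induced by $X\subset Y$. Its summands are indexed by words in $X$ and $Z$, and the cycle fixes only the two constant words. Hence
$$\chi_Y(p_k)=\chi_X(p_k)+\chi_Z(p_k).$$

By Lemma 4.2, a layer consists of the points of its orbit whose real part exceeds some threshold. So the layers of $x(X)$ and $x(Z)$ in any one orbit are nested. Their union is therefore a configuration having exactly these layers, and it equals $x(Y)$ by Lemma 4.1. Thus
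$$\varphi(Y)=\varphi(X)+\varphi(Z). \tag{7}$$

**Step 2: the Jordan type of $X^{\otimes p}$.** We claim that, as a $C_p$-module,
$$X^{\otimes p}\cong\Bbbk^{\varphi(X)}\oplus(\text{a free module}). \tag{8}$$

Let $x=x(X)$, let $\sigma$ be the core from Lemma 4.3, and put $n=|\sigma|$. Let $b$ be the block idempotent of $\Bbbk S_{n+p}$ with core $\sigma$. The partitions in this block are $\lambda^1,\dots,\lambda^p$, where $\lambda^l$ is obtained by moving the largest bead on runner $l$ once. That move jumps $l-1$ beads, so $\lambda^l/\sigma$ is a rim hook of leg length $l-1$.

A block of weight one has as Brauer tree the line with vertices $\lambda^1,\dots,\lambda^p$, with no exceptional vertex [JK, Chapter 6]. Its simple modules $D_1,\dots,D_{p-1}$ have projective classes $s_{\lambda^j}+s_{\lambda^{j+1}}$. Moreover, $D_1=S^{\lambda^1}$, $D_{p-1}=S^{\lambda^p}$, and $\operatorname{Ext}^1(D_i,D_j)=0$ unless $|i-j|=1$.

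By (5),
$$[X^{\otimes(n+p)}:D_j]=(-1)^{j-1}s_\sigma(x)\sum_{|\Gamma|=j}z_\Gamma .$$
So only $D_1$ and $D_{p-1}$ occur. Since $p\ge5$, the module $bX^{\otimes(n+p)}$ is semisimple, of length $s_\sigma(x)\varphi(X)$.

Let $\epsilon\in\Bbbk S_n$ be a primitive idempotent for $S^\sigma$, and let $C_p$ act on the last $p$ letters. Then
$$\epsilon X^{\otimes(n+p)}\cong(X^{\otimes p})^{\oplus s_\sigma(x)},\qquad s_\sigma(x)>0.$$
The skew shapes $\lambda^1/\sigma$ and $\lambda^p/\sigma$ are a row and a column. By the branching rule, $\epsilon D_1$ and $\epsilon D_{p-1}$ are one-dimensional. Hence $\epsilon bX^{\otimes(n+p)}$ is a trivial $C_p$-module of dimension $s_\sigma(x)\varphi(X)$.

The Brauer homomorphism for $C_p$ sends $b$ to the block idempotent of $S^\sigma$; this is the Brauer correspondence for symmetric groups [JK, Chapter 6]. It therefore kills $\epsilon(1-b)$. So this idempotent is a transfer from the trivial subgroup, and $\epsilon(1-b)X^{\otimes(n+p)}$ is free by Higman's criterion. The Krull–Schmidt theorem gives (8).

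**Step 3: the fibre functor.** By (8), $\mathrm{Fr}_i=0$ for $i>1$. Also $\mathrm{Fr}_1(X)$ is the Tate cohomology $\hat H^0(C_p,X^{\otimes p})$, of dimension $\varphi(X)$.

For a short exact sequence as above, the quotient $\ker(Y^{\otimes p}\to Z^{\otimes p})/X^{\otimes p}$ is free over $C_p$, because $C_p$ permutes the nonconstant words freely. Hence
$$\mathrm{Fr}_1(X)\to\mathrm{Fr}_1(Y)\to\mathrm{Fr}_1(Z)$$
is exact in the middle. By (7) it is short exact. So $\mathrm{Fr}$ is exact, and [CEO1] gives a functor $\omega:\mathcal C\to\mathrm{Ver}_p$.

In $\mathrm{Ver}_p$ one has $\mathrm{Fr}(L_i)=\mathbf 1\boxtimes L_i$ for odd $i$, and $\mathrm{Fr}(L_i)=L_{p-1}\boxtimes L_{p-i}$ for even $i$ [O]. Since $\mathrm{Fr}_i$ vanishes on $\mathcal C$ for $i>1$, only $L_1$ and $L_{p-1}$ can occur in the image of $\omega$. These two objects span the category of super vector spaces. This proves part (1).

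**Step 4: Hecke symmetries.** Let $R$ be a Hecke symmetry with $q=1$ over any field of characteristic $p\ge5$. Then $H_R$ is cotriangular. Over the algebraic closure, part (1) gives a functor $\omega$ sending $(V,R)$ to the standard symmetry $R_1^{r|s}$ for some $r,s$.

The coend of the forgetful functor and $\omega$ is $\omega(H_R)$, where $\omega$ is extended to all comodules. It is nonzero because $\omega$ is exact and faithful. By Lemma 5.2, $M_{R,R_1^{r|s}}\ne0$, and this descends to the original field.

Lemma 5.1 gives $R\sim R_1^{r|s}$ and the one-dimensional source condition. Equivalent symmetries have characters with the same support, hence the same type by Lemma 4.3. By (a) and (b) of §6, $R$ has birank $(r,s)$, and the birank is invariant under equivalence. This proves part (2). ∎

## 8. The excluded parameters

**Theorem A fails at $q=-1$**, the value already excluded in [H]. On the span of $x,y$, consider the following solutions from Hietarinta's list [Hi]:
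$$R_\kappa:\quad xx\mapsto-xx,\quad xy\mapsto-yx,\quad yx\mapsto xy-2yx,\quad yy\mapsto-yy+\kappa\,xx .$$
They satisfy $(R_\kappa+1)^2=0$. The operator $R_0$ is standard, hence closed. Closedness is an open condition, and over $\mathbb C$ all $R_\kappa$ with $\kappa\ne0$ are conjugate, so $R_1$ is closed too.

Filtering by the number of $y$'s shows that $R_0$ and $R_1$ give the same composition factors in every degree. However, $\operatorname{im}(R_0+1)$ is an invertible comodule, while $\operatorname{im}(R_1+1)$ has dimension two. So $R_0\not\sim R_1$.

**Lemma 6.1 fails for $e=4$.** Let $U$ be the tensor product of two distinct Pauli matrices, so that $U^2=1$ and $U_1U_2=-U_2U_1$. Then
$$R=\tfrac12\bigl(i-1+(i+1)U\bigr)$$
is a Hecke operator with $q=i$. Since $U_1,U_2$ have no common eigenvector, neither one-dimensional module of the semisimple algebra $\mathcal H_3$ occurs in $V^{\otimes3}$. This forces $n_1=n_3=0$, and hence $n_2\ne0$.

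This operator is not closed. I do not know whether a closed example with a nonzero middle entry exists for $e=4$ or $6$. Theorem A does not depend on the answer.

## References

[AP] H. H. Andersen, J. Paradowski, *Fusion categories arising from semisimple Lie algebras*, Comm. Math. Phys. 169 (1995).

[ASW] M. Aissen, I. J. Schoenberg, A. Whitney, *On the generating functions of totally positive sequences I*, J. Analyse Math. 2 (1952).

[Bi] J. Bichon, *The representation category of the quantum group of a non-degenerate bilinear form*, Comm. Algebra 31 (2003).

[BK] J. Brundan, A. Kleshchev, *Graded decomposition numbers for cyclotomic Hecke algebras*, Adv. Math. 222 (2009).

[Br] J. Brundan, *Representations of the oriented skein category*, arXiv:1712.08953.

[CEO1] K. Coulembier, P. Etingof, V. Ostrik, *On Frobenius exact symmetric tensor categories*, with an appendix by A. Kleshchev, Ann. of Math. 197 (2023).

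[CEO2] K. Coulembier, P. Etingof, V. Ostrik, *Tensor ideals of abelian type and quantum groups*, arXiv:2511.08859.

[Co] K. Coulembier, *Tensor ideals, Deligne categories and invariant theory*, Selecta Math. 24 (2018).

[CT] J. Chuang, K. M. Tan, *Some canonical basis vectors in the basic $U_q(\widehat{\mathfrak{sl}}_n)$-module*, J. Algebra 248 (2002).

[F] *The Benson–Etingof–Ostrik conjecture for finite tensor categories*, arXiv:2610.04096.

[H] Phùng Hô Hai, *On the representation categories of matrix quantum groups of type A*, Vietnam J. Math. 33 (2005).

[Hi] J. Hietarinta, *All solutions to the constant quantum Yang–Baxter equation in two dimensions*, Phys. Lett. A 165 (1992).

[HM] J. Hu, A. Mathas, *Graded cellular bases for the cyclotomic Khovanov–Lauda–Rouquier algebras of type A*, Adv. Math. 225 (2010).

[J] G. James, *The decomposition matrices of $GL_n(q)$ for $n\le10$*, Proc. London Math. Soc. 60 (1990).

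[JK] G. James, A. Kerber, *The Representation Theory of the Symmetric Group*, Addison-Wesley, 1981.

[L] G. Lechner, *The classification problem for unitary R-matrices with two eigenvalues*, arXiv:2603.20158.

[LLT] A. Lascoux, B. Leclerc, J.-Y. Thibon, *Hecke algebras at roots of unity and crystal bases of quantum affine algebras*, Comm. Math. Phys. 181 (1996).

[LM] B. Leclerc, H. Miyachi, *Some closed formulas for canonical bases of Fock spaces*, Represent. Theory 6 (2002).

[LT] B. Leclerc, J.-Y. Thibon, *Canonical bases of $q$-deformed Fock spaces*, Int. Math. Res. Not. (1996).

[Ma] A. Mathas, *Iwahori–Hecke Algebras and Schur Algebras of the Symmetric Group*, AMS, 1999.

[Mr] C. Mrozinski, *Quantum groups of GL(2) representation type*, J. Noncommut. Geom. 8 (2014).

[O] V. Ostrik, *On symmetric fusion categories in positive characteristic*, Selecta Math. 26 (2020).

[RW] E. Rowell, Z. Wang, *Localization of unitary braid group representations*, Comm. Math. Phys. 311 (2012).

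[S1] S. Skryabin, *On the graded algebras associated with Hecke symmetries*, arXiv:1903.06363.

[S2] S. Skryabin, *On the graded algebras associated with Hecke symmetries, II. The Hilbert series*, arXiv:1903.09128.

[Sch] P. Schauenburg, *Hopf bi-Galois extensions*, Comm. Algebra 24 (1996).
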